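\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{construct}[theo]{Construction}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the multipartite Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keevash and Mycroft found the exact partite minimum degree that forces a perfect $K_k$-packing in a large balanced $r$-partite graph, confirming a corrected form of a conjecture of Fischer. We give a short proof of their theorem for all $r\ge k$, including the uniqueness of the exceptional graph. No regularity or blow-up lemma is used. Apart from classical facts about matchings, convexity and probability, the only result we quote is the Frankl--R\"odl--Pippenger theorem.
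\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$K_k$-packing} in a graph is a family of vertex-disjoint $k$-cliques, and it is \emph{perfect} if it covers every vertex. Hajnal and Szemer\'edi~\cite{HS} proved that minimum degree $(k-1)n/k$ forces a perfect $K_k$-packing in a graph whose order $n$ is a multiple of $k$; a short proof was recently given by DeBiasio~\cite{D}. We are concerned with the multipartite form of this theorem. For an $r$-partite graph $G$ with vertex classes $V_1,\dots,V_r$, the \emph{partite minimum degree} is
\[
\delta^*(G):=\min\{|N(v)\cap V_j| : j\in[r],\ v\notin V_j\}.
\]
Fischer~\cite{F} conjectured that if $r=k$ and the classes have size $n$, then $\delta^*(G)\ge (k-1)n/k$ forces a perfect $K_k$-packing. A construction of Catlin~\cite{C} shows that an exception must be made when $k$ is odd.

For large $n$, the corrected conjecture was proved by Magyar and Martin~\cite{MM} for $k=3$ and by Martin and Szemer\'edi~\cite{MSz} for $k=4$. Han and Zhao~\cite{HZ} replaced the regularity method in those two proofs by an absorbing lemma, valid for all $k\ge3$. The asymptotic version for all $k$ is due to Lo and Markstr\"om~\cite{LM} and, independently, Keevash and Mycroft~\cite{KMgeo}. Keevash and Mycroft~\cite{KM} then obtained the following exact result.

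\begin{theo}\label{main}
Let $r\ge k$, and let $n$ be sufficiently large with $k\mid rn$. Suppose that $G$ is an $r$-partite graph with classes of size $n$ and $\delta^*(G)\ge(k-1)n/k$. If $G$ has no perfect $K_k$-packing, then $k\mid n$, the integer $rn/k$ is odd, and $G\cong\Gamma_{n,r,k}$.
\end{theo}

The exceptional graph is their generalisation of Catlin's example.

\begin{construct}\label{gamma}
Let $k\ge2$ divide $n$. Partition $V_1\cup\dots\cup V_r$ into $k$ rows, each with $n/k$ vertices in every class. In $\Gamma_{n,r,k}$, two vertices from different classes are adjacent unless one lies in row $1$ and the other in row $2$, or both lie in the same row $i\ge3$.
\end{construct}

In a perfect $K_k$-packing of $\Gamma_{n,r,k}$, every clique would have to meet each of the independent rows $3,\dots,k$. Its other two vertices would then lie together in row $1$ or together in row $2$. So there is no such packing when the row size $rn/k$ is odd.

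As far as we know, the argument in~\cite{KM} is the only previous proof of Theorem~\ref{main}. It rests on the matching theory of~\cite{KMgeo}, and hence on hypergraph regularity; it quotes~\cite{MM} for $r=k=3$; and it adds a long stability analysis. Our proof uses no result from these papers. The savings come from three places.
\begin{enumerate}[(1)]
\item One counting lemma (Lemma~\ref{extend}) shows that, for $k\ge3$, space and divisibility barriers both force a \emph{sparse row}: an almost independent set with about $n/k$ vertices in every class. No finer structure has to be identified.
\item We split off sparse rows only. These can be attached to \emph{any} perfect clique packing of the rest of the graph, so we never have to control how many cliques of that packing meet each set of classes.
\item A vertex which fits into no row can stand in for a vertex of \emph{any} row. Thus one step covers these vertices and corrects the row sizes. All remaining sizes are corrected by one application of K\"onig's edge-colouring theorem.
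\end{enumerate}

Several ideas are borrowed. Sparse rows define the extremal case in~\cite{MM,MSz}, and removing as many sparse sets as possible is familiar from the work of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. Linear programming duality was applied to this problem in~\cite{KMgeo,LM}, and in~\cite{LM} it was combined with the nibble and with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Han and Zhao~\cite{HZ} proved versions of Lemma~\ref{cliques} for $r=p+1$ and of Lemma~\ref{links} for $r=k$, with more detailed structural conclusions. We follow their induction on neighbourhoods, with Lemma~\ref{extend} replacing the structural analysis. From~\cite{KM} we take the language of rows and blocks, the use of Tutte's theorem, the use of transversals of good blocks and of cliques with one misplaced vertex, and the regular bipartite graph in Section~\ref{sec:proof}.

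Section~\ref{sec:tools} lists the results that we quote, and Section~\ref{sec:outline} sketches the argument. Sections~\ref{sec:space} to~\ref{sec:absorb} treat graphs with no sparse row. Section~\ref{sec:bad} deals with sparse rows, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

\nib{Notation.} We write $[k]=\{1,\dots,k\}$. Multipartite graphs have at least two classes, and are \emph{balanced} if the classes have equal size. We write $V$ for the vertex set, and $S_j:=S\cap V_j$ for $S\sub V$. A \emph{non-neighbour} of $v$ is a vertex that is not adjacent to $v$ and lies \emph{in a different class} from $v$.

We argue throughout about infinite sequences of graphs, along which a real parameter $m$ tends to infinity. The integers $r,k,p,q,s$ are constant along a sequence, and assertions are made for sufficiently large $m$. An estimate involving $o$, $O$ or $\Omega$ that is stated for many vertices or sets is uniform over them. \emph{Almost all} vertices means all but $o(m)$. By Markov's inequality, if non-negative numbers $f(v)$ have sum $o(m^{a+1})$, then $f(v)=o(m^a)$ for almost all $v$.

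\section{Matchings in graphs and hypergraphs}\label{sec:tools}

We use three classical theorems on matchings. The first is Hall's theorem. In particular, a bipartite graph with two sides of size $t$ has a perfect matching if it is regular of positive degree, or if it has minimum degree at least $t/2$. The second is K\"onig's theorem that the edges of a bipartite multigraph of maximum degree $h$ can be partitioned into $h$ matchings. The third is Tutte's theorem: if a graph $G$ of even order has no perfect matching, then $G-U$ has at least $|U|+2$ odd components for some set $U$.

A \emph{perfect fractional matching} of a hypergraph gives non-negative weights to the edges so that the edges containing any one vertex have total weight $1$. The \emph{load} on a pair of distinct vertices is the total weight of the edges containing both. We need the theorem of Frankl and R\"odl~\cite{FR} and Pippenger in its fractional form; see Kahn~\cite{K} or~\cite[Corollary~4.5]{BKMM}.

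\begin{theo}\label{nibble}
For all $k\ge2$ and $\zeta>0$ there is $\eps>0$ with the following property. If a $k$-uniform hypergraph on $N$ vertices has a perfect fractional matching with all loads at most $\eps$, then it has a matching covering at least $(1-\zeta)N$ vertices.
\end{theo}

We apply this to the hypergraph of $k$-cliques of a graph, and then speak of \emph{perfect fractional $K_k$-packings}.

\section{Outline of the proof}\label{sec:outline}

Put $m=n/k$. The degree condition of Theorem~\ref{main} says that every vertex has at most $m$ non-neighbours in each class. For most of the proof it is enough that
\begin{equation}\label{deg}
\text{every vertex has at most $m+o(m)$ non-neighbours in each class.}\tag{$\dagger$}
\end{equation}
This property passes to induced subgraphs. A set of vertices has \emph{width $p$} if it has $pm+o(m)$ vertices in every class. A \emph{graph of width $p$} is a multipartite graph that satisfies~\eqref{deg} and whose vertex set has width $p$. In such a graph, any $i$ vertices have at least $(p-i)m-o(m)$ common neighbours in each class that they miss. So we can greedily build $\Omega(m^p)$ copies of $K_p$ on any $p$ given classes.

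A \emph{sparse row} is a set of width $1$ that spans $o(m^2)$ edges. We call $G$ \emph{non-extremal} if there is no subsequence along which it has a sparse row. This is unaffected by adding or deleting $o(m)$ vertices or $o(m^2)$ edges. The proof has three steps.
\begin{enumerate}[(i)]
\item Show that a balanced non-extremal graph of width $p\le r$, whose order is divisible by $p$, has a perfect $K_p$-packing, unless $p=2$ and it has two odd components.
\item Take as many disjoint sparse rows from $G$ as possible, say $s$. The rest is non-extremal of width $p=k-s$. Delete $o(m)$ copies of $K_k$ so that each remaining vertex fits its row, the sizes are in exact proportion, and the exception in~(i) does not occur.
\item Extend the $K_p$-packing given by~(i) through the sparse rows, one row at a time.
\end{enumerate}

\section{Sparse rows and space barriers}\label{sec:space}

In this section we give a criterion for the existence of a sparse row, and use it to find almost perfect packings in non-extremal graphs.

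\subsection{Finding sparse rows}
The following lemma extends a sparse row by one class.

\begin{lemma}\label{extend}
Let $G$ be an $r$-partite graph of width $p$, let $2\le q<r$, and let $R$ be a sparse row of the $(r-1)$-partite graph $G-V_1$. Suppose that for almost all $z\in V_1$ there is a set $T\supseteq R$, with at least $qm-o(m)$ vertices in each of $V_2,\dots,V_r$, such that $N(z)\cap T$ contains $o(m^q)$ copies of $K_q$. Then $G$ has a sparse row.
\end{lemma}

\begin{proof}
After deleting $o(m)$ vertices from $R$, we may assume that each vertex of $R$ has $o(m)$ neighbours in $R$. Fix $z$ and $T$ as in the statement. Consider building a copy of $K_q$ in $N(z)\cap T$ greedily, on any $q$ of the classes $V_2,\dots,V_r$ in any order. By~\eqref{deg} there are at least $(q-i)m-o(m)$ choices for the $i$th vertex, which is at least $m-o(m)$ except at the last step. We bound the number of choices at the last step in two ways.

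First, let $z$ have $m-d$ non-neighbours in $V_2$. If we finish in $V_2$, then there are at least $d-o(m)$ choices for the last vertex. As there are only $o(m^q)$ cliques, it follows that
\begin{equation}\label{full}
z\text{ has at least $m-o(m)$ non-neighbours in }V_2.
\end{equation}

Second, put $\alpha_j:=|N(z)\cap R_j|/|R_j|$ for $j\ge2$. Given distinct $i,j\ge2$, start with any $u\in N(z)\cap R_i$ and finish in $V_j$. The vertices $z$ and $u$ have $(1-\alpha_j)m-o(m)$ common non-neighbours in $R_j$. These were subtracted twice in the estimate above, so there are at least $(1-\alpha_j)m-o(m)$ choices for the last vertex. Hence
\begin{equation}\label{dich}
\alpha_i(1-\alpha_j)=o(1)\quad\text{for all distinct }i,j\ge2.
\end{equation}

Let $R_1$ consist of those $z$ as above for which every $\alpha_j$ is less than $1/2$. By~\eqref{dich}, each of them has $o(m)$ neighbours in $R$. For each of the other $z$, some $\alpha_i$ is at least $1/2$. Then~\eqref{dich} gives $\alpha_j=1-o(1)$, first for $j\ne i$ and then, as $r\ge3$, for $j=i$. So almost all vertices of $V_1\sm R_1$ have $o(m)$ non-neighbours in $R$.

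By~\eqref{full} there are at least $pm^2-o(m^2)$ non-adjacent pairs between $V_1$ and $V_2$. At most $(p-1)m^2+o(m^2)$ of them meet $V_2\sm R_2$, by~\eqref{deg}, and $o(m^2)$ lie between $V_1\sm R_1$ and $R_2$. Therefore $|R_1||R_2|\ge m^2-o(m^2)$, and so $|R_1|\ge m-o(m)$. A suitable subset of $R_1$ now extends $R$ to a sparse row of $G$.
\end{proof}

\begin{lemma}\label{cliques}
Let $1\le p<r$. If an $r$-partite graph $G$ of width $p$ contains $o(m^{p+1})$ copies of $K_{p+1}$, then it has a sparse row.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=1$ being the definition. Let $p\ge2$. For almost all $z\in V_1$ there are $o(m^p)$ copies of $K_p$ in $N(z)$. The neighbourhood of one such vertex contains a set of width $p-1$ in $G-V_1$, so by induction it contains a sparse row $R$ of $G-V_1$. Now apply Lemma~\ref{extend} with $q=p$ and $T=V\sm V_1$.
\end{proof}

Thus, in a non-extremal $r$-partite graph satisfying~\eqref{deg}, any set of width $p\in[r-1]$ contains $\Omega(m^{p+1})$ copies of $K_{p+1}$.

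\subsection{Ruling out space barriers}
We next show that these larger cliques are all that is needed for a fractional packing.

\begin{lemma}\label{fractional}
Let $2\le k\le r$. Every balanced non-extremal $r$-partite graph $G$ of width $k$ has a perfect fractional $K_k$-packing.
\end{lemma}

\begin{proof}
Suppose that this fails along a subsequence. Changing $m$ by $o(m)$, we may assume that the classes have size exactly $km$. The constant vector with entries $k/|V|$ is not in the convex hull of the indicator vectors of the $k$-cliques. Taking a separating hyperplane and subtracting a constant, we obtain $w:V\to\mathbb R$ such that $w(V)=0$ and $w(K)<0$ for every $k$-clique $K$. Here $w(S)$ means $\sum_{v\in S}w(v)$.

Let $\Delta=m+o(m)$ be an integer bounding the number of non-neighbours of any vertex in any class. List each $V_j$ in order of decreasing weight, and cut the list into intervals $I_{1j},\dots,I_{kj}$, of which the first $k-1$ have size $\Delta$. Let $a_{ij}$ be the weight of the first vertex of $I_{ij}$. This vertex has position $(i-1)\Delta+1$, so
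\begin{equation}\label{heavy}
\text{any $i-1$ vertices outside $V_j$ have a common neighbour $v\in V_j$ with $w(v)\ge a_{ij}$.}
\end{equation}
For an injection $\sigma:[k]\to[r]$, put $a(\sigma):=\sum_i a_{i\sigma(i)}$. By~\eqref{heavy} some $k$-clique has weight at least $a(\sigma)$, so $a(\sigma)<0$. The mean of $a(\sigma)$ over all $\sigma$ is $\bar a:=\frac1r\sum_{i,j}a_{ij}$. Since $w(V)=0$ and $\sum_i|I_{ij}|=km$, we have
\begin{equation}\label{identity}
\sum_{i,j}\sum_{v\in I_{ij}}\bigl(a_{ij}-w(v)\bigr)+rm(-\bar a)
=\sum_{i,j}\bigl(|I_{ij}|-m\bigr)(a_{ij}-a_{kj}).
\end{equation}
Each term on the left is non-negative and the last is positive. So $\max_j(a_{1j}-a_{kj})>0$, and we scale $w$ to make this maximum equal to $1$. The right side of~\eqref{identity} is then $o(m)$. It follows that $a(\sigma)=o(1)$ for every $\sigma$, and that $w(v)=a_{ij}-o(1)$ for almost all $v\in I_{ij}$.

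Comparing two injections that differ by exchanging their values at $i$ and $i+1$, we see that $a_{ij}-a_{i+1,j}$ is independent of $j$ up to $o(1)$. Pass to a subsequence along which these differences converge, say to $g_i\ge0$. Then $g_1+\dots+g_{k-1}=1$. Let $p$ be least with $g_p>0$. Almost all vertices of $I_{1j}\cup\dots\cup I_{pj}$ have weight $a_{1j}-o(1)$. Taken over all $j$, these vertices form a set of width $p<r$, which contains a copy of $K_{p+1}$ by Lemma~\ref{cliques}. Choose $\sigma$ so that this copy meets $V_{\sigma(1)},\dots,V_{\sigma(p+1)}$, and use~\eqref{heavy} to extend it through $V_{\sigma(p+2)},\dots,V_{\sigma(k)}$. The resulting $k$-clique has weight at least $a(\sigma)+g_p-o(1)>0$, a contradiction.
\end{proof}

To apply Theorem~\ref{nibble} we use the known device of deleting heavily loaded pairs; see, for example,~\cite{BKMM,LMP}.

\begin{coro}\label{almost}
For $G$ as in Lemma~\ref{fractional} there is a constant $\delta>0$ such that, whenever $Z\sub V$ satisfies $|Z_1|=\dots=|Z_r|\le\delta m$, some $K_k$-packing covers almost all vertices of $G-Z$.
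\end{coro}

\begin{proof}
For some constant $\delta>0$, every graph obtained from $G$ by deleting such a set $Z$ and at most $\delta m$ edges at each vertex has a perfect fractional $K_k$-packing. Otherwise there would be a sequence of counterexamples with $\delta\to0$ and $m\to\infty$, contrary to Lemma~\ref{fractional}.

Let $h=\lfloor\delta m/k\rfloor$. Choose perfect fractional $K_k$-packings $f_1,\dots,f_h$ of $G-Z$ in turn, so that $f_i$ uses no edge whose load under $f_1+\dots+f_{i-1}$ is at least $1$. This is possible because these loads sum to $(k-1)(i-1)\le\delta m$ at each vertex. The average of $f_1,\dots,f_h$ has all loads at most $2/h=o(1)$, so Theorem~\ref{nibble} applies.
\end{proof}

\section{Ruling out divisibility barriers}\label{sec:div}

A non-extremal graph of width $2$ can have a parity obstruction, which we identify first. We then show that for larger widths any vertex can be exchanged for any other in its class.

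\subsection{Width two}
Here Tutte's theorem gives a complete answer.

\begin{lemma}\label{two}
Let $G$ be a balanced non-extremal $r$-partite graph of width $2$ and even order, with no perfect matching. Then $G$ has exactly two components, each of odd order and of width $1$.
\end{lemma}

\begin{proof}
Take $U$ such that $G-U$ has at least $|U|+2$ odd components. Suppose first that $|U|=\Omega(m)$ along a subsequence. Let $I$ be the union of the components of $G-U$ of order at most $\sqrt m$. Then $|I|\ge|U|-o(m)>0$, and every vertex outside $U$ has $o(m)$ neighbours in $I$. For each $j$ there is a vertex outside $U\cup V_j$, as otherwise $G-U$ has at most $|V_j|\le|U|$ components. So $|I_j|\le m+o(m)$ by~\eqref{deg}. Also, if $I_j\ne\es$, then~\eqref{deg} gives $|U_i|\ge m-o(m)$ for all $i\ne j$.

If $I$ meets two classes, then $|I|\ge|U|-o(m)\ge rm-o(m)$, so $I$ is a sparse row. If instead $I\sub V_1$, say, then
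\[
(r-1)m-o(m)\le|U|\le|I|+o(m)\le m+o(m),
\]
so $r=2$ and $I\cup(V_2\sm U)$ is a sparse row. Both outcomes are impossible.

Hence $|U|=o(m)$. By~\eqref{deg}, applied to both ends of an edge, each component of $G-U$ now has at least $m-o(m)$ vertices in every class. So there are at most two components. This forces $U=\es$, and the lemma follows.
\end{proof}

\subsection{Width at least three}
We use the notion of reachability from~\cite{HZ,LMabs}. A \emph{link} between distinct vertices $x$ and $y$ is a set $L$ of $2k-1$ other vertices such that both $G[L\cup\{x\}]$ and $G[L\cup\{y\}]$ have perfect $K_k$-packings.

\begin{lemma}\label{links}
Let $3\le k\le r$, and let $G$ be a non-extremal $r$-partite graph of width $k$. Then there are $\Omega(m^{2k-1})$ links between any two vertices in the same class.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, there are $x,y\in V_1$ with $o(m^{2k-1})$ links. Let $c(u,v)$ count the copies of $K_{k-1}$ in $N(u)\cap N(v)$. Consider a vertex $z\in V_1$ together with one such copy for the pair $x,z$ and one for the pair $y,z$. These form a link, except for $O(m^{2k-2})$ choices in which $z\in\{x,y\}$ or the copies overlap. Each link arises $O(1)$ times, so $\sum_{z\in V_1}c(x,z)c(y,z)=o(m^{2k-1})$. Hence
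\begin{equation}\label{minc}
\min\{c(x,z),c(y,z)\}=o(m^{k-1})\quad\text{for almost all }z\in V_1.
\end{equation}
Each clique counted by $c(x,y)$ has at least $m-o(m)$ common neighbours in $V_1$, so
\[
(m-o(m))\,c(x,y)\le\sum_{z\in V_1}\min\{c(x,z),c(y,z)\}=o(m^k).
\]
Thus $N(x)\cap N(y)$ contains $o(m^{k-1})$ copies of $K_{k-1}$. It also contains a set of width $k-2$ in $G-V_1$, so by Lemma~\ref{cliques} it contains a sparse row $R$ of $G-V_1$. By~\eqref{minc} we may apply Lemma~\ref{extend} with $q=k-1$, taking $T$ to be $N(x)$ or $N(y)$ according to $z$. This gives a sparse row of $G$, a contradiction.
\end{proof}

\section{Finding packings by absorption}\label{sec:absorb}

The standard absorbing argument now completes step~(i).

\begin{lemma}\label{nonextremal}
Let $3\le k\le r$. Every balanced non-extremal $r$-partite graph $G$ of width $k$ whose order is divisible by $k$ has a perfect $K_k$-packing.
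\end{lemma}

\begin{proof}
Call a $k$-set $T=\{x_1,\dots,x_k\}$ \emph{crossing} if its vertices lie in distinct classes. An \emph{absorber} for $T$ is a set $A$ of $b:=2k^2$ other vertices such that both $G[A]$ and $G[A\cup T]$ have perfect $K_k$-packings. To make one, choose a clique $y_1\dots y_k$ with $y_i$ in the class of $x_i$, and links $L^i$ between $x_i$ and $y_i$, all disjoint from each other and from $T$. Their union $A$ is partitioned by the sets $L^i\cup\{y_i\}$, while $A\cup T$ is partitioned by the clique and the sets $L^i\cup\{x_i\}$. By Lemma~\ref{links}, there is therefore a constant $c>0$ such that every crossing set has at least $cm^b$ absorbers.

Let $\theta>0$ be a sufficiently small constant, and select each $b$-subset of $V$ independently with probability $\theta m^{1-b}$. For some $C=C(r,k)$, we expect at most $C\theta m$ selected sets and at most $C\theta^2m$ intersecting pairs of them. By the inequalities of Markov and Chernoff, there is an outcome in which these numbers are at most $3C\theta m$ and $3C\theta^2m$, and at least $c\theta m/2$ absorbers are selected for each crossing set. Discard every set that meets another or has no perfect $K_k$-packing. This leaves a family $\mc A$ of disjoint sets containing at least $c\theta m/4$ absorbers for each crossing set.

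Pack each member of $\mc A$ perfectly. For every clique used, greedily choose $r-1$ further cliques, whose sets of classes are obtained from its own by the non-trivial cyclic shifts of $[r]$. As $\theta$ is small, we can keep all these cliques disjoint. The resulting packing $M$ covers equally many vertices in each class, and this number is at most the $\delta m$ of Corollary~\ref{almost}. So $G':=G-V(M)$ has a $K_k$-packing $M'$ whose uncovered set $U$ has size $ku$ for some integer $u=o(m)$.

If $|U_j|>u$, then some clique of $M'$ misses $V_j$, since $G'$ has at most $|V(G')|/k=|M'|+u$ vertices in $V_j$. Move this clique from $M'$ into $U$. This lowers $|U_j|-u$ by one and does not raise any $|U_i|-u$. After $o(m)$ such moves we have $|U_j|\le u$ for all $j$, and still $u=o(m)$. List $U$ class by class and deal its vertices cyclically into $u$ sets. These sets are crossing, so each can be absorbed by a different member of $\mc A$.
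\end{proof}

\section{Removing bad vertices}\label{sec:bad}

We now carry out step~(ii). This is the only section that needs the exact degree condition.

\begin{lemma}\label{clean}
Let $2\le k\le r$ and $\eta=1/(10k)$. Let $G$ be an $r$-partite graph with classes of size $km$, where $rm$ is an integer, in which every vertex has at most $m$ non-neighbours in each class. If $m$ is an integer and $rm$ is odd, suppose that $G\not\cong\Gamma_{km,r,k}$.

Then, along a subsequence, there are an integer $0\le s\le k$, a $K_k$-packing $M$, and a partition of $V\sm V(M)$ into sets $U^0,\dots,U^s$ with the following properties, where $p_0=p:=k-s$ and $p_1=\dots=p_s:=1$.
\begin{enumerate}[(i)]
\item There is $m'=m-o(m)$ such that $|U^i_j|=p_im'$ for all $i$ and $j$.
\item Each vertex of $U^i$ has at most $2\eta m$ non-neighbours in $\bigcup_{\ell\ne i}U^\ell$.
\item If $p\ge1$ then $G[U^0]$ has a perfect $K_p$-packing.
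\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be largest such that, along some subsequence, $G$ has $s$ disjoint sparse rows $X^1,\dots,X^s$. Pass to this subsequence. The set $X^0$ of remaining vertices has width $p$, and $G[X^0]$ is non-extremal by the choice of $s$.

We first sort the vertices according to their neighbourhoods. For $i\in[s]$, let $W^i$ be the set of vertices of $G$ with at most $\eta m$ neighbours in $X^i$. Let $W^0$ be the set of vertices with at most $\eta m$ non-neighbours outside $X^0$. From now on the sets $W^i$ are called \emph{rows} and the sets $W^i_j$ \emph{blocks}. A vertex in no row is \emph{bad}, and $B$ is the set of bad vertices. A block is \emph{open} for a bad vertex $v$ if it lies outside the class of $v$ and contains at most $(1-\eta/r)m$ non-neighbours of $v$.

\begin{claim}\label{structure}\textbf{(Properties of the rows)}
\begin{enumerate}[(a)]
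\item The rows are disjoint and $|W^i\triangle X^i|=o(m)$ for all $i$. In particular, $|B|=o(m)$.
\item Each vertex of $W^i$ has at most $2\eta m$ non-neighbours outside $W^i$. If $i\ge1$, it also has at most $2\eta m$ neighbours in $W^i$.
\item Almost all vertices lie in a row and have $o(m)$ non-neighbours outside it.
\item For each bad vertex $v$, every row has an open block, and every class not containing $v$ has at most one block that is not open.
\end{enumerate}
\end{claim}

\begin{proof}
Let $i\ge1$. A vertex with $d$ neighbours in $X^i$ has at least $(r-1)m-d-o(m)$ non-neighbours in $X^i$, and so at most $d+o(m)$ outside $X^i$. Summing over the vertices of the sparse rows shows that only $o(m^2)$ pairs of non-neighbours lie in different sets among $X^0,\dots,X^s$. Hence $W^0$ contains almost all of $X^0$, and by sparseness $W^i$ contains almost all of $X^i$.

The same estimate shows that for every $\ell\ge0$, a vertex of $W^\ell$ has at most $\eta m+o(m)$ non-neighbours outside $X^\ell$. A vertex of $W^i$ with $i\ge1$ has at least $(1-\eta)m-o(m)$ non-neighbours in $X^i$, so it lies in no other row. Statements (a)--(c) follow.

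A bad vertex has at most $(r-1-\eta)m+o(m)$ non-neighbours in each row, by (a) and the definition of that row. Averaging over the $r-1$ other classes gives an open block. The last assertion holds because $2(1-\eta/r)m>m$.
\end{proof}

Call the vertices in (c) \emph{typical}. We shall build cliques greedily using the following fact.
\begin{equation}\label{greedy}
\parbox{0.86\textwidth}{If a set of at most $k$ typical vertices misses $V_j$ and has $c$ vertices in $W^i$, then it has at least $(p_i-c)m-o(m)$ typical common neighbours in $W^i_j$.}
\end{equation}

Each $U^i$ will be $W^i\sm V(M)$, so (ii) follows from (b). Once (i) holds with $rm'$ an integer, $G[U^0]$ is balanced and non-extremal, of width $p$ and order $prm'$. Then (iii) is trivial for $p\le1$, and follows from Lemma~\ref{nonextremal} for $p\ge3$. So we need only arrange (i), and (iii) when $p=2$. Passing to a subsequence, we may assume that the same one of the following two cases always holds.

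\nib{Case 1: $B=\es$, $|W^0|=prm$, and $W^1,\dots,W^s$ are independent.}
For $i\ge1$, independence and the degree condition give $|W^i_j|\le m$. These $sr$ blocks contain $srm$ vertices in total, so each has size exactly $m$. Thus (i) holds with $M=\es$ and $m'=m$.

Suppose that $p=2$ and, along a subsequence, $G[W^0]$ has no perfect matching. Let $Y^1$ and $Y^2$ be the components given by Lemma~\ref{two}. There are no edges between them, so each has at most $m$, and hence exactly $m$, vertices in every class. So $m$ is an integer and $rm=|Y^1|$ is odd. The sets $Y^1,Y^2,W^1,\dots,W^s$ exhibit $G$ as a spanning subgraph of $\Gamma_{km,r,k}$. In that graph every vertex already has $m$ non-neighbours in each other class, so $G\cong\Gamma_{km,r,k}$, contrary to assumption.

\nib{Case 2: otherwise.}
Here $s\ge1$, since $s=0$ gives $W^0=V$. In particular $p<r$. A \emph{seed} is either a single bad vertex or a copy of $K_{p_i+1}$ in a row $W^i$. A \emph{target} for a seed is a row $W^\ell$ that does not contain the seed and has $p_\ell\ge1$.

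\begin{claim}\label{seeds}\textbf{(Extending seeds)}
Given a seed $P$, a target for it, and a set of $o(m)$ forbidden vertices, we can add non-forbidden vertices to $P$ to form a $k$-clique $K$ with
\[
|K\cap W^i|=
\begin{cases}
p_i+1&\text{if }P\sub W^i,\\
p_i-1&\text{if $W^i$ is the target,}\\
p_i&\text{otherwise.}
\end{cases}
\]
Moreover, if $p=2$ and $|K\cap W^0|$ is odd, then in each block of $W^0$ that meets $K$, all but at most $(1-\eta/r)m+o(m)$ vertices are adjacent to the whole of $K\sm W^0$.
\end{claim}

\begin{proof}
We add typical vertices one at a time, in distinct unused classes. If $P$ lies in a row, then the new vertices belong to other rows. At each step~\eqref{greedy} gives at least $m-o(m)$ candidates, of which $P$ rules out at most $2k\eta m=m/5$ by (b). The final assertion also follows from (b).

Now let $P$ be a bad vertex $v$. The new vertices come from at most $k-1\le r-1$ rows. By (d), each of these rows has an open block, and any two of them have between them an open block in each of the $r-1$ classes not containing $v$. By Hall's theorem we can choose one open block in each of these rows, all in distinct classes. We take the last new vertex of each row from its chosen block, and assign the other new vertices to distinct remaining classes.

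For the last vertex of a row, \eqref{greedy} gives at least $m-o(m)$ candidates, of which $v$ rules out at most $(1-\eta/r)m$. For any other vertex it gives at least $2m-o(m)$ candidates, of which $v$ rules out at most $m$. So $K$ exists. If $p=2$ and $|K\cap W^0|$ is odd, then $K\cap W^0$ is a single vertex, and its block is open for $v$. As all other vertices of $K\sm W^0$ are typical, the final assertion follows.
\end{proof}

\begin{claim}\label{rows}\textbf{(Correcting the rows)}
There is a packing $M_1$ of $o(m)$ cliques as in Claim~\ref{seeds} which covers $B$ and leaves exactly $p_it$ vertices of each $W^i$ uncovered, where $t:=rm-|M_1|$. If $p=2$, we can also ensure that $|K\cap W^0|$ is odd for some $K\in M_1$.
\end{claim}

\begin{proof}
Put $a_i:=|W^i|-p_irm$. These are integers, with $a_i=o(m)$ and $|B|+\sum_ia_i=0$. We first show that if $a_i>0$, then $W^i$ contains $a_i$ disjoint seeds. For $i=0$ this is trivial if $p=0$, and otherwise it holds because $W^0$ contains $\Omega(m^{p+1})$ copies of $K_{p+1}$ by Lemma~\ref{cliques}. For $i\ge1$, each of the at least $m/2$ vertices of $W^i\sm V_j$ has at least $|W^i_j|-m$ neighbours in $W^i_j$. So the number $e(W^i)$ of edges in $W^i$ satisfies
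\[
2e(W^i)\ge\frac m2\sum_j\max\{|W^i_j|-m,0\}\ge\frac{a_im}{2}.
\]
By (b), $G[W^i]$ has maximum degree at most $2\eta m$. A maximal matching in it therefore has at least $e(W^i)/(4\eta m)\ge a_i/(16\eta)\ge a_i$ edges, as required.

Take all these seeds, together with the bad vertices. Their number is $\sum_{a_\ell<0}(-a_\ell)$, so we can assign targets in such a way that each $W^\ell$ with $a_\ell<0$ is used $-a_\ell$ times. Then for every $i$,
\begin{equation}\label{net}
\text{(number of seeds in $W^i$)}-\text{(number of seeds with target $W^i$)}=a_i.
\end{equation}

If $p=2$, we also want some seed to lie in $W^0$ or to have target $W^0$. This already holds unless $a_0=0$. In that case, if we have any seed, with target $W^\ell$ say, change its target to $W^0$. If we have none, then $B=\es$. As we are not in Case~1, some $W^\ell$ with $\ell\ge1$ then contains an edge, which we take as a seed with target $W^0$. In either event, add a triangle in $W^0$ (given by Lemma~\ref{cliques}) as a seed with target $W^\ell$. This restores~\eqref{net}.

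Extend the seeds one by one to disjoint cliques using Claim~\ref{seeds}. By~\eqref{net}, the resulting packing $M_1$ covers $p_i|M_1|+a_i$ vertices of $W^i$, and the claim follows.
\end{proof}

\begin{claim}\label{blocks}\textbf{(Correcting the blocks)}
The packing $M_1$ extends to a $K_k$-packing $M$ for which (i) holds with $m'$ an integer.
\end{claim}

\begin{proof}
We have $|W^i_j\sm V(M_1)|=p_im+O(E)$ for some $E$ with $1\le E=o(m)$. Put $m':=\lfloor m-\sqrt{Em}\rfloor$ and $d:=m-m'$, so that $d=o(m)$ and $E=o(d)$. We must cover a further
\[
q_{ij}:=|W^i_j\sm V(M_1)|-p_im'=p_id+o(d)
\]
vertices of $W^i_j$. These numbers are non-negative integers; when $p=0$ we have $q_{0j}=0$ by Claim~\ref{rows}. With $h:=t-rm'$ we have $\sum_jq_{ij}=p_ih$, so $h=rd+o(d)$. Furthermore $\sum_iq_{ij}\le h$ for every $j$. For $r>k$ this holds because the sum is $kd+o(d)$. For $r=k$, every clique of $M_1$ meets every class, so these $k$ sums are equal, and their total is $kh$.

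Form a bipartite multigraph with $q_{ij}$ edges between row $i$ and class $j$, and split the vertex for row $0$ into $p$ vertices of degree $h$. There are now $k$ row vertices, all of degree $h$, and each class vertex has degree at most $h$. By K\"onig's theorem the edges split into $h$ matchings, each of which covers all the row vertices. Each matching specifies $k$ blocks in distinct classes, with $p_i$ of them in $W^i$. By~\eqref{greedy} there is a clique with one vertex in each of these blocks. Since $h+|M_1|=o(m)$, we can choose the $h$ cliques to be disjoint from each other and from $M_1$. Adding them to $M_1$ gives $M$.
\end{proof}

It remains to arrange (iii) when $p=2$. Passing to a subsequence, we may assume that $G[U^0]$ has no perfect matching. Let $Y^1$ and $Y^2$ be the components given by Lemma~\ref{two}. A vertex of either has no neighbours in the other, so it has only $o(m)$ non-neighbours in its own component.

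Take $K\in M_1$ such that $Q:=K\cap W^0$ has odd size. Each vertex of $Q$ has at least $m-o(m)$ neighbours in $U^0$; add it to one of $Y^1,Y^2$ in which it has at least $m/3$ neighbours. Call the enlarged sets $Z^1$ and $Z^2$. Their total size is odd, so we may assume that $|Z^1|$ is odd and $|Z^2|$ is even.

By Claim~\ref{seeds}, in each class meeting $Q$ there are at least $\eta m/r-o(m)$ vertices of $Y^1$ adjacent to all of $K\sm Q$. Among them we can greedily choose a clique $Q'$ meeting the same classes as $Q$. Replace $K$ in $M$ by $(K\sm Q)\cup Q'$. This preserves (i) and (ii). The new set $U^0$ is the disjoint union of $Z^1\sm Q'$ and $Z^2$, each of which has even size and induces a connected graph. So $G[U^0]$ now has no odd component, and by Lemma~\ref{two} it has a perfect matching. This proves Lemma~\ref{clean}.
\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{sec:proof}

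Only step~(iii) is left. The first of the two auxiliary graphs below also appears in~\cite[Proposition~6.5]{KM}.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $k=1$ is trivial. If the theorem fails for some $r\ge k\ge2$, then there is a sequence of counterexamples $G$ with $m:=n/k\to\infty$. Apply Lemma~\ref{clean}. We show by induction on $i=0,\dots,s$ that $U^0\cup\dots\cup U^i$ can be partitioned into $rm'$ cliques of size $p+i$. For $i=0$ this is property~(iii); if $p=0$ we take $rm'$ copies of the empty clique.

Let $i\ge1$, and let $\mc K$ be such a partition of $U^0\cup\dots\cup U^{i-1}$, into cliques of size $q:=p+i-1<r$. Each clique misses $r-q$ classes, and by (i) each class is missed by exactly $(r-q)m'$ cliques. Join $K\in\mc K$ to $v\in U^i$ whenever $K$ misses the class of $v$. This bipartite graph is $(r-q)m'$-regular, so it has a perfect matching. Hence $\mc K$ can be partitioned into families $\mc K_1,\dots,\mc K_r$ of size $m'$ such that the cliques in $\mc K_j$ miss $V_j$.

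For each $j$, now join $K\in\mc K_j$ to $v\in U^i_j$ whenever $K\cup\{v\}$ is a clique. Both sides of this bipartite graph have size $m'$, and by (ii) its minimum degree is at least $m'-2k\eta m=m'-m/5\ge m'/2$. So it has a perfect matching. These $r$ matchings extend the cliques of $\mc K$ to cover $U^i$, completing the induction.

For $i=s$ we obtain a perfect $K_k$-packing of $G-V(M)$. Together with $M$ it forms a perfect $K_k$-packing of $G$, a contradiction.
\end{proof}

\section{Concluding remarks}

Stated without sequences, Lemma~\ref{nonextremal} is the following stability theorem (compare the final section of~\cite{KM}). For $r\ge k\ge3$ and $\gamma>0$ there is $\eps>0$ such that, for large $n$ with $k\mid rn$, every $r$-partite graph with classes of size $n$ and $\delta^*(G)\ge(1-1/k-\eps)n$ has either a perfect $K_k$-packing or a set with $\lfloor n/k\rfloor$ vertices in each class that spans at most $\gamma n^2$ edges. The exact degree condition was essential in just two places: to find the matchings in Claim~\ref{rows}, and in Case~1 of Lemma~\ref{clean}.

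Like the original proof, ours requires $n$ to be large in terms of $r$. We have not tried to extract an explicit bound, and the argument says nothing about the corrected form of Fischer's conjecture for small $n$.

\end{document}
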